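\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\vct}[1]{\mathbf{#1}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Non-equilibrium Casimir forces: Arbitrary force laws for spheres and sphere-plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which distance dependences are possible for the Casimir forces between two dielectric spheres out of thermal equilibrium. Unless both spheres and the environment share one temperature, there is no restriction. On any bounded range of separations, and up to a common small factor, the two forces can approximate any two given functions, together with any number of derivatives. The radii are arbitrary, and all multipoles and reflections are included. The materials are passive and weakly polarizable, with finitely many Lorentz resonances in any chosen frequency band. In particular, one pair of spheres can have any number of stable self-propelled states. The result extends to arbitrary non-reciprocal central forces among $N$ spheres, and to a sphere facing a finite plate whenever the sphere is warmer or colder than the environment.
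\end{abstract}

The attraction between mirrors predicted by Casimir \cite{Casimir} was extended to dielectrics at finite temperature by Lifshitz \cite{Lifshitz}. Such equilibrium forces derive from a free energy. They obey action and reaction, and cannot hold dielectric bodies stably in vacuum \cite{Rahi10}. These constraints are lost when the bodies have different temperatures, a situation described by Rytov's fluctuational electrodynamics \cite{Rytov,Antezza}. Kr\"uger, Emig, Bimonte and Kardar \cite{KEBK} computed the forces for two small spheres, and for a small sphere and a plate, keeping dipoles and one reflection. Their numerical examples show repulsion, oscillations, stable zeros, and self-propelled pairs, in which both spheres have the same acceleration. Exact trace formulae for arbitrary bodies are available \cite{Messina,Trace,Review}, and detuned resonances are known to enhance repulsion between molecules \cite{Cohen} and between dilute plates \cite{Dilution}. A related literature shapes forces with external light \cite{Brugger}, which can also propel a dimer \cite{LuisHita}. There, interactions have been synthesized by superposing spectral lines, for particles coupled to a waveguide \cite{Holzmann} and, by numerical fitting, for lossless dipoles in three dimensions \cite{Muster}. Reference~\cite{Muster} also estimates numerically the dimension of the space of attainable potentials. To our knowledge, the set of force laws attainable with thermal fluctuations has not been characterized.

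Here we show that for two spheres this set is dense in the space of all pairs of functions, up to an overall scale. No illumination is needed, and the temperatures are given in advance; only the dielectric functions are chosen. We take the use of detuning from Refs.~\cite{Cohen,Dilution}, and the idea of superposing lines from Refs.~\cite{Holzmann,Muster}. The new steps are a narrow-line limit of the exact force, in which each detuning acts as a free coefficient of either sign, and a proof that the resulting functions are complete.

Consider $N$ homogeneous, isotropic, non-magnetic bodies $B_j$ in vacuum. They have susceptibilities $\chi_j=\varepsilon_j-1$ and temperatures $T_j\ge0$, and the environment is at $T_{env}\ge0$. Let $\vct F^k$ be the total force on body $k$. For spheres, let $d_{kj}$ be the distance between centers and $\vct e_{kj}$ the unit vector from $k$ to $j$. Our main result is the following.

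\emph{Let the bodies be spheres of any radii, at most one of which has temperature $T_{env}$. Fix a compact set of configurations in which no spheres touch, a band $0<\omega_-<\omega_+$, an integer $s\ge0$ and a tolerance $\eta>0$. Let $\Phi_{kj}$, $k\ne j$, be arbitrary smooth functions, with no relation between $\Phi_{kj}$ and $\Phi_{jk}$. Then for every sufficiently small $\lambda>0$ there are dielectric functions such that}
\begin{equation}
\Big\|\lambda^{-1}\vct F^k-\sum_{j\ne k}\Phi_{kj}(d_{kj})\,\vct e_{kj}\Big\|_{C^s}<\eta ,\qquad k=1,\dots,N. \label{main}
\end{equation}
\emph{Each $\chi_j$ is a finite sum of Lorentz oscillators with positive strengths and dampings and with resonances in the band, and $|\chi_j|<\eta$ at all real frequencies.}

The $C^s$ norm is the maximum, over the given configurations, of all derivatives up to order $s$. Positive $\Phi_{kj}$ means attraction. For $N=2$ the hypothesis says only that the three temperatures are not all equal. It is then also necessary, since in equilibrium $\vct F^1=-\vct F^2$.

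We use Heaviside--Lorentz units with $\hbar=c=k_B=1$, and fix a unit of length. The force is the equilibrium force at $T_{env}$ plus one term for the sources in each body \cite{KEBK,Trace},
\begin{equation}
\vct F^k=\vct F^{k,eq}+\frac2\pi\sum_j\int_0^\infty\! d\omega\,\Delta_j(\omega)\,\vct f^k_j(\omega),\qquad
\Delta_j=\frac1{e^{\omega/T_j}-1}-\frac1{e^{\omega/T_{env}}-1}. \label{force}
\end{equation}
If $T_j\ne T_{env}$, then $\Delta_j(\omega)\neq0$ for all $\omega>0$. It is convenient to write $\vct f^k_j$ in the volume-current form of Refs.~\cite{Polimeridis,Reid}. A polarization $\vct p$ produces the field $\GG\vct p$, where $\GG$ has the kernel $G(\vct r)=(\omega^2+\nabla\nabla)e^{i\omega r}/(4\pi r)$. We regard $\GG$ as an operator on square-integrable vector fields in the bodies. Its static part has norm at most one and the remainder has a kernel of order $\omega^2/r$, so $\|\GG\|\le C(1+\omega^2)$. Here and below $C$ denotes various constants. We write $\GG=\GG'+i\GG''$ with self-adjoint parts, where
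\begin{equation}
\GG''=\FF^\dagger\FF\ge0,\qquad (\FF\vct p)(\hat{\vct n})=\frac{\omega^{3/2}}{4\pi}(1-\hat{\vct n}\hat{\vct n})\int d^3y\,e^{-i\omega\hat{\vct n}\cdot\vct y}\,\vct p(\vct y).
\end{equation}
The operator $\FF$ gives the far field in the direction $\hat{\vct n}$.

The stress tensor integral around body $k$ has two parts. The cross terms between its own field and that of the other bodies give the Lorentz force. Its own field gives the recoil, which can be evaluated at infinity. Together they define the Hermitian form
\begin{equation}
\langle\vct p,\KK^k\vct p\rangle=\Re\sum_{i\ne k}\langle\vct p_k,(\nabla G)\,\vct p_i\rangle-\omega\langle\FF\vct p_k,\hat{\vct n}\,\FF\vct p_k\rangle , \label{K}
\end{equation}
where $\vct p_i=\Pi_i\vct p$ is the restriction to $B_i$. The sources in $B_j$ have covariance $\Im\chi_j\,\Pi_j$, and they induce the total polarization through $\WW=(1-\chi\GG)^{-1}$. Hence
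\begin{equation}
\vct f_j^k=\Im\chi_j\;\vct h_j^k,\qquad \vct h_j^k=\Tr\big[\Pi_j\WW^\dagger\KK^k\WW\big]. \label{trace}
\end{equation}
This expression is exact. Since the bodies do not touch, $\KK^k$ and the blocks of $\GG$ between different bodies have smooth kernels. They are therefore of trace class. Their trace norms, and those of their derivatives with respect to the positions, grow at most polynomially in $\omega$.

We build the materials from the Lorentz lines
\begin{equation}
L(\omega;\Omega,g)=\frac{2\delta\,\Omega}{\Omega^2-\omega^2-2ig\delta\,\omega},\qquad g>0, \label{line}
\end{equation}
with a common small parameter $\delta$. At $\omega=\Omega+\delta x$ the line tends to $w(x)=-1/(x+ig)$ as $\delta\to0$. The lines come in pairs, which we call channels. A channel $\kappa$ consists of two bodies $i_\kappa\ne j_\kappa$, a frequency $\omega_\kappa\in(\omega_-,\omega_+)$, two widths $g_\kappa,g'_\kappa$ and a real number $b_\kappa\ne0$. It adds
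\begin{equation}
L(\omega;\omega_\kappa,g_\kappa)\ \text{ to }\chi_{i_\kappa},\qquad
L(\omega;\omega_\kappa+\sqrt\delta/b_\kappa,g'_\kappa)\ \text{ to }\chi_{j_\kappa}. \label{channel}
\end{equation}
We take finitely many channels with distinct $\omega_\kappa$. The detuning within a channel is much larger than the line widths, but much smaller than the spacing of the channels.

Suppose that every body is symmetric under inversion about its center. We claim that, as $\delta\to0$ and in the $C^s$ norm,
\begin{equation}
\frac{\vct F^k}{\delta^{3/2}}\to2\sum_\kappa b_\kappa\Big[\Delta_{i_\kappa}(\omega_\kappa)\,\vct E^k_{i_\kappa j_\kappa}(\omega_\kappa,g_\kappa)-\Delta_{j_\kappa}(\omega_\kappa)\,\vct E^k_{j_\kappa i_\kappa}(\omega_\kappa,g'_\kappa)\Big], \label{limit}
\end{equation}
where
\begin{equation}
\vct E^k_{ij}(\omega,g)=\frac1\pi\int_{-\infty}^\infty dx\;\frac{\partial\vct f_i^k}{\partial\chi_j}\bigg|_{\chi_i=w(x),\ \chi_j=0}. \label{E}
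\end{equation}
The derivative is along real $\chi_j$, with all further bodies absent. It vanishes unless $k$ is $i$ or $j$.

To prove Eq.~\eqref{limit}, we first bound $\WW$ uniformly in $\omega$ and small $\delta$. Let $J=[\omega_-/2,2\omega_+]$. Outside $J$ we have $|\chi_j|\le C\delta/(1+\omega^2)$, so that $\|\chi\GG\|\le1/2$. Inside $J$, the identity $\Im L=(g\omega/\Omega)|L|^2$ and the Cauchy--Schwarz inequality give $|\chi_j|^2\le C\Im\chi_j$. Omitting bodies with $\chi_j=0$, we then have
\[
-\Im(\chi^{-1}-\GG)=\Im\chi/|\chi|^2+\GG''\ge1/C .
\]
Thus $(\chi^{-1}-\GG)^{-1}$ is bounded, and so is $\WW=1+(\chi^{-1}-\GG)^{-1}\GG$.

The same bounds hold if all $\chi_i$ with $i\ne j$ are multiplied by $t\in[0,1]$. At $t=0$ we have $\vct h_j^k=0$. For $k\ne j$ the reason is that body $k$ is absent, and for $k=j$ it is the inversion symmetry. Let $\bar\chi=\max_{i\ne j}|\chi_i|$. Taylor's formula in $t$ shows that $\vct h^k_j=O(\bar\chi)$, and that $\vct h_j^k$ equals its linear term up to $O(\bar\chi^2)$. The constants are polynomially bounded in $\omega$. These estimates also hold for derivatives with respect to the positions, because $\partial\WW=\WW\chi(\partial\GG)\WW$.

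Outside $J$ we have $\Im\chi_j\le C\delta^2\omega$ and $\bar\chi\le C\delta$, so this region contributes $O(\delta^3)$ to Eq.~\eqref{force}. Inside $J$ we split the prefactor $\Im\chi_j$ of Eq.~\eqref{trace} into its lines, and use
\[
|L|\le\frac{C\delta}{\delta+|\omega-\Omega|},\qquad \Im L\le\frac{C\delta^2}{(\delta+|\omega-\Omega|)^2}.
\]
Consider the line at $\Omega$ in channel $\kappa$, and the window $|\omega-\Omega|<\sqrt\delta/(2|b_\kappa|)$. Outside the window, $\Im L\le C\delta$. Since $\int_J\bar\chi\,d\omega\le C\delta|\ln\delta|$, this part is $O(\delta^2|\ln\delta|)$.

Within the window, $\bar\chi\le C\sqrt\delta$. With $\omega=\Omega+\delta x$, the integrand in $x$, divided by $\delta^{3/2}$, is bounded by $C/(1+x^2)$. At fixed $x$, the susceptibility of the emitting body tends to $w(x)$. That of its partner is $\pm b_\kappa\sqrt\delta\,(1+o(1))$, with the upper sign if $i_\kappa$ emits and the lower sign if $j_\kappa$ emits. All other susceptibilities are $O(\delta)$. Dominated convergence now gives the right side of Eq.~\eqref{limit}.

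It remains to bound the equilibrium force. It derives from the free energy $T_{env}\sum_n'\Tr\ln(1-\TT\mathbb U)$, summed over the Matsubara frequencies $\omega=i\xi_n$, or from the corresponding integral if $T_{env}=0$ \cite{Kenneth,Rahi09}. Here $\TT$ is block diagonal with blocks $(\chi_j^{-1}-\GG_{jj})^{-1}$, and $\mathbb U$ is the part of $\GG$ between different bodies. At imaginary frequency $\GG\le0$, and thus $\|\TT\|\le\max_j\chi_j(i\xi)\le C\delta$. The trace norms of $\mathbb U$ and its derivatives decay exponentially in $\xi$. Since $\Tr\TT\mathbb U=0$, the equilibrium force is $O(\delta^2)$ in $C^s$. This completes the proof of Eq.~\eqref{limit}.

We now evaluate $\vct E^k_{12}$ when body 1 is a sphere of radius $R$ at the origin. From here on $\GG$ and $\FF$ are restricted to this sphere, and $\TT=(w^{-1}-\GG)^{-1}=-(x+ig+\GG)^{-1}$. Since $\Im w=g|w|^2$, the polarization of the isolated sphere has covariance $g\TT\TT^\dagger$. Writing $\TT=i\int_0^\infty dt\,e^{i(x+ig+\GG)t}$ and using Plancherel's theorem, we find for its integral over the line
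\begin{equation}
\XX=\frac g\pi\int dx\,\TT\TT^\dagger=2g\int_0^\infty dt\,e^{-2gt}e^{i\GG t}e^{-i\GG^\dagger t}. \label{X}
\end{equation}
Because $\GG''\ge0$, the operator $e^{i\GG t}$ is a contraction, and $0\le\XX\le1$.

Let $\YY\vct p=\int d^3y'\,G(\vct y-\vct y')\vct p(\vct y')$ be the field at an exterior point $\vct y=r\hat{\vct y}$, and let $\YY^T$ be the transpose. To first order in $\chi_2$, a volume element of body 2 at $\vct y$ acquires the polarization $\chi_2\YY\vct p$. This changes the polarization of the sphere by $\chi_2\TT\YY^T\YY\vct p$ per unit volume. Inserting both into Eq.~\eqref{K}, and using rotational symmetry, we obtain
\begin{equation}
\vct E^1_{12}=\int_{B_2}d^3y\;\hat{\vct y}\,\varphi_1(r),\qquad \vct E^2_{12}=-\int_{B_2}d^3y\;\hat{\vct y}\,\varphi_2(r), \label{add}
\end{equation}
with
\begin{align}
\varphi_1&=-\Re\Tr\big[(\partial_r\YY^T)\YY\XX\big]-\frac{2g\omega}\pi\Re\int dx\,\Tr\big[(\FF\TT)^\dagger(\hat{\vct n}\cdot\hat{\vct y})\,\FF\TT\,\YY^T\YY\TT\big], \label{phi1}\\
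\varphi_2&=-\tfrac12\,\partial_r\Tr\big[\YY\XX\YY^\dagger\big]. \label{phi2}
\end{align}
These are the self force on the emitter and the interaction force on the volume element. They are exact in the response of the emitter.

Two standard tools will be needed. The first is the partial wave expansion \cite{Trace,Bohren},
\[
\YY=i\sum_\mu\vct v_\mu(\vct y)\langle\vct u_\mu|,\qquad \GG''=\sum_\mu|\vct u_\mu\rangle\langle\vct u_\mu| .
\]
Here $\mu=(P,l,m)$ with $P=M,N$ and $l\ge1$. The $\vct u_\mu$ are real regular waves, mutually orthogonal on the sphere, and the $\vct v_\mu$ are the outgoing waves. The norms $\sigma_{Pl}=\|\vct u_\mu\|^2$ and the intensities $I_{Pl}(r)=\sum_m|\vct v_\mu|^2$ are
\begin{equation}
\begin{aligned}
\sigma_{Ml}&=\omega^3\!\int_0^R\! d\rho\,\rho^2j_l(\omega\rho)^2, &\quad \sigma_{Nl}&=\frac{(l+1)\sigma_{M,l-1}+l\sigma_{M,l+1}}{2l+1},\\
I_{Ml}&=\frac{\omega^3}{4\pi}(2l+1)|h_l|^2, & I_{Nl}&=\frac{\omega^3}{4\pi}\big[(l+1)|h_{l-1}|^2+l|h_{l+1}|^2\big].
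\end{aligned}\label{sigma}
\end{equation}
The $j_l$ and $h_l=h_l^{(1)}(\omega r)$ are spherical Bessel and Hankel functions, and $\sigma_{M0}$ is defined by the same integral. By symmetry, $\GG$, $\TT$ and $\XX$ do not mix different $\mu$. With $\YY_n=\partial_r^n\YY$ and the Hilbert--Schmidt norm $\|\cdot\|_2$, we therefore have
\begin{equation}
\Tr\big[\YY_n\XX\YY_n^\dagger\big]=\sum_\mu|\partial_r^n\vct v_\mu|^2\langle\vct u_\mu,\XX\vct u_\mu\rangle,\qquad
\sum_\mu\sigma_\mu|\partial_r^n\vct v_\mu|^2=\|\YY_n\|_2^2 . \label{sum}
\end{equation}

The second tool is the map
\[
(\mathcal D_Ru)(r)=\partial_r\int_{|\vct y'|<R}d^3y'\,u(|\vct y-\vct y'|).
\]
For $r_->R$ it is continuous from $C^{s+1}[r_--R,r_++R]$ to $C^s[r_-,r_+]$, and its range is dense. To see this, take $u=e^{\beta\rho}/\rho$ with real $\beta$. The mean value property for $\nabla^2u=\beta^2u$ shows that $\mathcal D_Ru$ is a positive multiple of $\partial_r(e^{\beta r}/r)$. These functions have dense span, since exponential sums are dense in $C^{s+1}$.

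The central step is the following completeness property. \emph{For any $R<r_-<r_+$ and any $g_0>0$, the differences}
\begin{equation}
(\varphi_1,\varphi_2)(\omega,g)-(\varphi_1,\varphi_2)(\omega,\tilde g),\qquad \omega_-<\omega<\omega_+,\quad g,\tilde g>g_0, \label{diff}
\end{equation}
\emph{span a dense subspace of $C^s[r_-,r_+]\times C^s[r_-,r_+]$.}

By the Hahn--Banach theorem, it suffices to consider continuous linear functionals $\Lambda_1,\Lambda_2$ for which $\Lambda_1[\varphi_1]+\Lambda_2[\varphi_2]$ is independent of $g>g_0$ at every $\omega$ in the band, and to show that both vanish. We do so in three steps.

(i) We first show that
\begin{equation}
\Lambda_1[\varphi_1]+\Lambda_2[\varphi_2]=0\qquad\text{for all }g>0. \label{zero}
\end{equation}
The resolvents $(x+ig+\GG)^{-1}$ and $(x-ig+\GG^\dagger)^{-1}$ are analytic for $\Re g>0$. They are bounded there by $1/\Re g$, and are $O(1/|x|)$ at large $x$. The left side of Eq.~\eqref{zero} is thus real analytic in $g$, and hence constant for all $g>0$. It is enough to prove that $\varphi_1,\varphi_2\to0$ in $C^s$ as $g\to0$. Physically, a lossless sphere does not emit.

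Let $\tau_\mu=\langle\vct u_\mu,\TT\vct u_\mu\rangle$, so that $i\tau_\mu$ is the Mie scattering amplitude for $\varepsilon=1+w$. The identity $\Im\TT=\TT(g+\GG'')\TT^\dagger$ gives
\begin{equation}
g\|\TT^\dagger\vct u_\mu\|^2=\Im\tau_\mu-|\tau_\mu|^2\le\tfrac14 . \label{abs}
\end{equation}
The Mie amplitude is meromorphic in $\varepsilon$ and satisfies $\Im\tau_\mu=|\tau_\mu|^2$ for real $\varepsilon$ \cite{Bohren}. The expression \eqref{abs} therefore tends to zero for almost every $x$. It is also bounded by $Cg/x^2$ at large $x$, and so $\langle\vct u_\mu,\XX\vct u_\mu\rangle\to0$ for each $\mu$. Since $\XX\le1$, the first series in Eq.~\eqref{sum} is dominated by the second. The latter converges uniformly in $r$ by Dini's theorem. Hence $e_n\equiv\Tr[\YY_n\XX\YY_n^\dagger]\to0$ uniformly, for each $n$.

By the Cauchy--Schwarz inequality, every derivative of $\varphi_2$, and of the first term of $\varphi_1$, is bounded by a finite sum of terms $\|\YY_{n'}\|_2\sqrt{e_n}$. For the second term of $\varphi_1$ we use two more estimates. Equation~\eqref{abs} gives $\sqrt g\,\|\FF\TT\|\le1/2$. Plancherel's theorem and $\partial_t\|e^{i\GG t}\vct p\|^2=-2\|\FF e^{i\GG t}\vct p\|^2$ give $\int dx\,\|\FF\TT\vct p\|^2\le\pi\|\vct p\|^2$. Each term in its derivatives is then at most
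\[
\frac\omega\pi\Big(\int dx\,\|\FF\TT\YY_{n'}^T\|_2^2\Big)^{1/2}\Big(g\int dx\,\|\YY_n\TT\|_2^2\Big)^{1/2}\le\omega\|\YY_{n'}\|_2\sqrt{e_n}.
\]
All these bounds tend to zero, which proves Eq.~\eqref{zero}.

(ii) Next we show that $\Lambda_1=0$. As $g\to\infty$ we have $\XX\to1$. The second term of Eq.~\eqref{phi1} is $O(1/g)$, because $\|\TT\|\le2/|x+ig|$ for large $g$. Thus
\begin{equation}
\varphi_1\to-\tfrac12\mathcal D_R\Re\tr G^2,\qquad \varphi_2\to-\tfrac12\mathcal D_R\tr GG^\dagger . \label{born}
\end{equation}
At distance $\rho$, and with $z=\omega\rho$, the $3\times3$ traces are
\begin{equation}
\tr G^2=\frac{e^{2iz}(z^4+2iz^3-5z^2-6iz+3)}{8\pi^2\rho^6},\qquad \tr GG^\dagger=\frac{z^4+z^2+3}{8\pi^2\rho^6}. \label{tr}
\end{equation}
(For small spheres, these expressions reproduce the terms of Eqs.~(6) and (7) of Ref.~\cite{KEBK} that contain the real part of the electric polarizability of the non-emitting sphere.)

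In this limit the left side of Eq.~\eqref{zero} extends to an entire function of $\omega$. It vanishes in the band, so all its Taylor coefficients vanish. The term with $\Lambda_2$ is a polynomial in $\omega$. The coefficient of $z^n$ in the numerator of $\tr G^2$ is $(2i)^nQ(n)/n!$, where $Q$ is a real quartic polynomial with leading coefficient $1/16$. For all large even $n$ this coefficient is real and nonzero, and hence $\Lambda_1[\mathcal D_R\rho^{n-6}]=0$. On an interval that excludes $\rho=0$, these powers have dense span in $C^{s+1}$, by the Weierstrass theorem in the variable $\rho^2$. Since $\mathcal D_R$ has dense range, $\Lambda_1=0$.

(iii) Finally we show that $\Lambda_2=0$. The interaction force does not oscillate, and the limit \eqref{born} supplies only three independent functions for it. The missing ones come from the radiative damping of the multipoles of the emitter. For $g>\|\GG\|$, Eq.~\eqref{X} has the convergent expansion
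\[
\XX=1-\frac{\GG''}{g}+\frac{\GG''^2-\frac i2[\GG',\GG'']}{g^2}+\dots
\]
The commutator has zero expectation in the eigenvectors $\vct u_\mu$ of $\GG''$. The orders $1/g$ and $1/g^2$ of Eq.~\eqref{zero} therefore read
\begin{equation}
S_q(\omega)\equiv\Lambda_2\big[\partial_r\Tr(\YY\GG''^{\,q-1}\YY^\dagger)\big]=\sum_{P,l}\sigma_{Pl}^q\,\Lambda_2[\partial_rI_{Pl}]=0,\qquad q=2,3. \label{S}
\end{equation}
The trace is an integral of kernels that are entire in $\omega$. Equation~\eqref{S} thus holds for all $\omega>0$, and we may expand it at small $\omega$.

Define the moments $m_p=\Lambda_2[\partial_rr^{-2p}]$ for $p\ge1$. The function $|h_l(z)|^2$ is a polynomial of degree $l+1$ in $z^{-2}$, without constant term. By Eq.~\eqref{sigma}, the terms of $S_q$ have the form
\begin{align*}
(N,l):&\quad\omega^{q(2l+1)+3}\,\big[1+O(\omega^2)\big]\sum_{p=1}^{l+2}a_{lp}\,m_p\,\omega^{-2p},\\
(M,l):&\quad O\big(\omega^{q(2l+3)+3}\big)\sum_{p=1}^{l+1}a'_{lp}\,m_p\,\omega^{-2p}.
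\end{align*}
The constants depend on $q$ and $R$. They satisfy $a_{l,l+2}>0$, and $a_{11}:a_{12}:a_{13}=1:1:3$. The bound $|j_l(z)|\le z^l/(2l+1)!!$ gives $\sup_{P,\,l>\ell}\sigma_{Pl}=O(\omega^{2\ell+3})$. The sums $\sum_{P,l}\sigma_{Pl}|\partial_r^nI_{Pl}|$ stay bounded as $\omega\to0$, by Eq.~\eqref{sum} and the Cauchy--Schwarz inequality. All terms with $l>\ell$ together thus contribute $O(\omega^{(q-1)(2\ell+3)})$ to $S_q$.

The moments now vanish one after another. With $\ell=1$,
\[
S_3\propto(3m_3\omega^6+m_2\omega^8)\big[1+O(\omega^2)\big]+O(\omega^{10}),
\]
so $m_3=m_2=0$. With $\ell=2$ we next find $S_2\propto m_4\omega^5+O(\omega^7)$, so $m_4=0$. Then $S_3\propto m_1\omega^{10}+O(\omega^{12})$, so $m_1=0$. Suppose that $m_1=\dots=m_{\ell+1}=0$ for some $\ell\ge3$. Among the terms with $l\le\ell$, only $(N,\ell)$ survives, and
\[
S_2\propto m_{\ell+2}\,\omega^{2\ell+1}+O(\omega^{2\ell+3}).
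\]
Hence $m_{\ell+2}=0$. By induction, $\Lambda_2$ annihilates $r^{-2p-1}$ for all $p\ge1$. These powers have dense span, so $\Lambda_2=0$. This proves the completeness of the differences \eqref{diff}.

We can now establish Eq.~\eqref{main}. Take a pair of spheres, labeled so that $T_1\ne T_{env}$, with separations in $[d_-,d_+]$. We apply the completeness property on $[d_--R_2,d_++R_2]$, which is allowed because $d_->R_1+R_2$. Writing $\varphi_k=u_k'$, the attractive components of Eq.~\eqref{add} are $(\mathcal D_{R_2}u_k)(d)$. This map has dense range. A finite real combination of the differences \eqref{diff} therefore gives forces arbitrarily close to $(\Phi_{12},\Phi_{21})$.

A difference with coefficient $b$ is realized by two channels with $i_\kappa=1$ and $j_\kappa=2$. They have frequency $\omega$, widths $g$ and $\tilde g$, a common $g'$, and $b_\kappa=\pm b/(2\Delta_1(\omega))$. The terms $\vct E_{21}^k$ in Eq.~\eqref{limit} then cancel, whatever the value of $T_2$. We repeat this for every pair of spheres. The functions \eqref{E} are continuous in $\omega$, so the channel frequencies can be made distinct with an arbitrarily small error. Equation~\eqref{limit} now gives Eq.~\eqref{main} with $\lambda=\delta^{3/2}$. Choosing all widths larger than $2/\eta$ ensures $|\chi_j|\le\eta/2+o(1)<\eta$. The proof is complete.

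The self-propelled pairs of Ref.~\cite{KEBK} can therefore be produced at will. For masses $M_1$ and $M_2$, choose $\Phi_{12}=M_1(U+a)$ and $\Phi_{21}=M_2(U-a)$, with arbitrary smooth functions $U(d)$ and $a(d)$. Up to the error in Eq.~\eqref{main}, motion along the axis obeys $\ddot d=-2\lambda U(d)$. At a zero of $U$, both spheres have the acceleration $\lambda a(d)\vct e_{12}$. Simple zeros, and the sign of $U'$ there, persist under small $C^1$ perturbations. The relative coordinate moves in a central potential, so a zero with $U'>0$ is a stable separation.

One pair of spheres can thus have any finite number of stable self-propelled states. Their separations, directions of propulsion and ratios of accelerations can be prescribed to any accuracy. This holds even for $T_1=T_2\ne T_{env}$. With three spheres, the choice $\Phi_{31}(d)=\Phi_{32}(d)=d$ gives a force on sphere 3 that is restoring in all directions, about a point near the midpoint of the other two.

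Let us turn to a sphere of radius $R$ facing a plate. We take the plate to be a disc of any radius $R_p$ and thickness $h$. The center of the sphere lies on its axis, at a distance $d\in[d_-,d_+]$ from the near face, with $d_->R$. \emph{If the temperature of the sphere differs from $T_{env}$, then for any temperature of the plate the axial forces on the sphere and on the plate can be prescribed independently as functions of $d$, in the sense of Eq.~\eqref{main}.}

The disc is inversion symmetric, so Eqs.~\eqref{limit} and \eqref{add} apply, with the sphere as body 1. We only need to show that the integral over the disc can produce any smooth function $\Phi(d)$. Put $\varphi=u'$ and $v'(r)=-2\pi r\,u(r)$. The axial component of the integral is $\partial_d\int_{B_2}u$, which is the integral of $u$ over the far face minus that over the near face. It equals $\mathcal Sv-v$, where
\begin{equation}
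(\mathcal Sv)(d)=v(d+h)+v\Big(\sqrt{d^2+R_p^2}\Big)-v\Big(\sqrt{(d+h)^2+R_p^2}\Big).
\end{equation}
Extend $\Phi$ smoothly to $[d_-,\infty)$, with bounded support. On that support, each term of $\mathcal S$ increases the argument by at least a fixed positive amount. The series $v=-\sum_{n\ge0}\mathcal S^n\Phi$ therefore terminates, and it is a smooth solution of $\mathcal Sv-v=\Phi$. We approximate the resulting $\varphi_1$ and $\varphi_2$ by the differences \eqref{diff}, and choose the channels as for two spheres.

Our results show that passivity and causality place no constraint on the shape of the non-equilibrium forces between two spheres over a bounded range of distances. Neither the sign, nor the number of zeros, nor any relation between action and reaction is restricted. The effects found in Ref.~\cite{KEBK} for particular materials are special cases of this freedom.

These are existence statements within fluctuational electrodynamics. We have not estimated the number of lines, and we give no lower bound on the scale $\lambda$, which may be very small. The materials are idealized, with narrow lines and no background polarizability. As in Ref.~\cite{KEBK}, stability refers to the mean forces on bodies at rest with maintained temperatures. Friction, force fluctuations and Doppler shifts are not included, and the last become important at low speeds when the lines are narrow. The infinite plate is not covered, nor is a sphere at $T_{env}$ facing a warmer or colder plate. How large $\lambda$ can be for a given force law and tolerance remains open.

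\end{document}
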